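\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\psh}{PSH}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An elementary construction of a graph with two-sheeted pluripolar hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poletsky and Wiegerinck found a Cantor type set $K$ and a holomorphic
function on $\CC\setminus K$ whose graph has a pluripolar hull with exactly
two sheets over $\CC\setminus K$. We give a short proof of their theorem,
with an explicit $K$. The second sheet comes from the sub-mean value
inequality on one circle. No harmonic measure, capacity or fine potential
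theory is used.
\end{abstract}

\maketitle

\section{Introduction}\label{S:in}

If a plurisubharmonic function on $\CC^2$ equals $-\infty$ on the graph
$\Gamma_f$ of a holomorphic function $f$, then it equals $-\infty$ on the
graph of every analytic continuation of $f$. How much further the value
$-\infty$ must spread is recorded by the \emph{pluripolar hull}. For
$A\subset\CC^2$ this is the set
$$A^*_{\CC^2}=\bigcap\big\{u^{-1}(-\infty):\ u\in\psh(\CC^2),\
u|_A=-\infty\big\}.$$

Levenberg, Martin and Poletsky \cite{LMP} conjectured that the hull of a
graph contains nothing beyond what analytic continuation predicts. Edigarian
and Wiegerinck \cite{EW} refuted this. Zwonek \cite{Z} and Edlund and
J\"oricke \cite{EJ} went on to find non-extendible functions whose hulls have
several sheets over the domain of the function itself. Poletsky and
Wiegerinck \cite[Thm.~3.6]{PW} then showed that a totally disconnected cut
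can separate the sheets. They constructed a Cantor type set $K\subset[-1,1]$
for which a certain square root $f=f_K$, holomorphic on $\CC\setminus K$,
satisfies
\begin{equation}\label{e:main}
(\Gamma_f)^*_{\CC^2}\cap\big((\CC\setminus K)\times\CC\big)
=\Gamma_f\cup\Gamma_{-f}.
\end{equation}

We know of two proofs. In \cite{PW} the gaps of $K$ are chosen one at a time,
each so short that a harmonic measure stays above a fixed level, and the two
constants theorem yields the second sheet. Further sheets are excluded by a
lemma on rapid rational approximation, proved with volume integrals and a
compactness argument for harmonic functions. Wiegerinck \cite[Sec.~4]{W}
replaced the inductive choice by a computable condition. He uses capacity
estimates, Green functions and boundary values of a Riemann map to continue
$f$ through $K$ as a finely holomorphic function. He then applies the
propagation of hulls along finely holomorphic graphs (cf.\ \cite{EJ,EEW}),
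and refers to \cite{PW} to exclude further sheets. His result allows longer
gaps than ours and also gives information over $K$, which we do not consider.

In this note we prove \eqref{e:main}, from the first properties of
subharmonic functions, whenever the $j$-th gap of $K$ has length at most
$e^{-10\cdot2^j}$. The functions that lead from $f$ to $-f$ are under control
only outside small disks around the gaps. Instead of doing potential theory
on the perforated domain, we fill in the holes. Adding an explicit potential
and taking the maximum with a constant gives a subharmonic function on a
whole disk, to which the sub-mean value inequality applies. To exclude
further sheets we let the plurisubharmonic function depend on the point to be
excluded, and then a plain series of logarithms suffices.

The ingredients have precedents. The function $f_K$ and its approximants are
those of \cite{PW}. Approximants are adjusted to pass through a given point
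in \cite{EW} and \cite{PW}. A subharmonic function that is very negative on
the holes is used to estimate harmonic measure in \cite{EW}, and series of
logarithms of this kind appear in \cite{EJ,EEW}. Gluing by a maximum is a
standard device, familiar from work on the fine topology such as \cite{EMW}.
Proposition \ref{p:out} is a pared-down form of \cite[Lemma~3.5]{PW}, whose
method is due to Edigarian and Wiegerinck. The integral in \eqref{e:f} is
classical in the study of linear sets \cite{P}. Our contribution is the short
argument that combines these ideas, and it quotes no result from these papers.

\section{Pluripolar propagation}\label{S:pp}

We allow (pluri)subharmonic functions to be identically $-\infty$.
Plurisubharmonicity is a local property, preserved by finite sums, finite
maxima, decreasing limits and composition with holomorphic maps. A
subharmonic function on a domain that equals $-\infty$ on a non-empty open
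subset is identically $-\infty$. Apart from the definition, we need nothing
else about these functions.

The first proposition puts points into a hull. Set
$$B=\{|z|<\tfrac34\},\qquad U=\{|z|<\tfrac14,\ \Im z>\tfrac18\}.$$
Given points $a_1,a_2,\ldots$ of $[-1,1]$, let
$$r_j=e^{-9\cdot2^j},\qquad \Delta_j=\{|z-a_j|\le r_j\},\qquad
\Omega_n=B\setminus\bigcup_{j\le n}\Delta_j .$$
Each $\Omega_n$ is open and contains $U$.

\begin{prop}\label{p:in}
Let $f$ be a function whose domain contains the open lower half-plane, and
let $(z_0,w_0)\in U\times\CC$. Suppose that the functions $F_n$ are
holomorphic on $\Omega_n$ and that
\begin{enumerate}
\item $|F_n|\le M$ on $\Omega_n$, with $M$ independent of $n$;
\item $F_n(z_0)=w_0$ for all $n$;
\item $F_n(z)\to f(z)$ for every $z\in\bigcap_n\Omega_n$ with $\Im z<0$.
\end{enumerate}
Then $(z_0,w_0)\in(\Gamma_f)^*_{\CC^2}$.
\end{prop}

\begin{proof}
All terms of the series
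$$h(z)=\sum_{j=1}^\infty2^{-j}\log\frac{|z-a_j|}{2}$$
are negative on $B$, so $h$ is a negative subharmonic function there. Its
$j$-th term alone shows that $h<-9$ on $B\cap\Delta_j$. Since
$|z_0-a_j|>\frac18$ for all $j$, we have $h(z_0)\ge-\log16>-3$.

Suppose that some $u\in\psh(\CC^2)$ equals $-\infty$ on $\Gamma_f$ and is
finite at $(z_0,w_0)$. Subtracting a constant from $u$ and then multiplying
by a small positive number, we arrange that
\begin{equation}\label{e:norm}
u\le0\ \text{ on }B\times\{|w|\le M\},\qquad u(z_0,w_0)+h(z_0)>-3.
\end{equation}
Define
$$\psi_n(z)=\begin{cases}
\max\{u(z,F_n(z))+h(z),\,-9\}&\text{on }\Omega_n,\\
-9&\text{on }\{z\in B:\ h(z)<-9\}.
\end{cases}$$
These two sets are open and cover $B$. On their intersection the formulas
agree, because $u(z,F_n(z))\le0$. Hence $\psi_n$ is subharmonic on all of
$B$, and $-9\le\psi_n\le0$.

Let $z\in B$ and $\Im z<0$. We claim that $\psi_n(z)\to-9$. This is clear if
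$h(z)<-9$. Otherwise $z$ lies in every $\Omega_n$, and
$u(z,F_n(z))\to-\infty$ by (3) and the upper semicontinuity of $u$.

The closed disk of radius $\frac12$ about $z_0$ lies in $B$. Since
$\Im z_0<\frac14$, the lowest third $\gamma$ of its boundary circle lies in
the open lower half-plane. Let $\mu$ be normalized arc length on this circle.
By (2), the sub-mean value inequality and bounded convergence,
$$u(z_0,w_0)+h(z_0)\le\psi_n(z_0)\le\int\psi_n\,d\mu
\le\int_\gamma\psi_n\,d\mu\longrightarrow-3 .$$
This contradicts \eqref{e:norm}.
\end{proof}

The second proposition keeps points out of a hull.

\begin{prop}\label{p:out}
Let $K\subset[-1,1]$ be compact and let $f$ be a function on
$\CC\setminus K$. Let $g_n=p_n/q_n$, where $p_n$ and $q_n$ are monic
polynomials of degree $n+1$ with all their zeros in $K$. Suppose that for
each $z\notin K$,
$$|f(z)^2-g_n(z)|\le e^{-2^n}\quad\text{for all large }n.$$
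If $z_0\notin K$ and $w_0\ne\pm f(z_0)$, then
$(z_0,w_0)\notin(\Gamma_f)^*_{\CC^2}$.
\end{prop}

\begin{proof}
Choose $\delta>0$ and $m\ge1$ such that $\dist(z_0,K)\ge\delta$ and
$|w_0^2-g_n(z_0)|\ge\delta$ for $n\ge m$. Put
$$P_n(z,w)=q_n(z)w^2-p_n(z),\qquad v=\sum_{n=m}^\infty2^{-n}\log|P_n| .$$
Since $|P_n|\le(1+|z|)^{n+1}(1+|w|^2)$, on each ball we have
$\log|P_n|\le Cn$ for some constant $C$. There $v$ differs by a constant from
$\sum2^{-n}(\log|P_n|-Cn)$, whose partial sums decrease. So
$v\in\psh(\CC^2)$.

For $n\ge m$ we have $|P_n(z_0,w_0)|\ge\delta^{n+2}$, and therefore
$v(z_0,w_0)>-\infty$. On the other hand, for each $z\notin K$ and all large
$n$,
$$2^{-n}\log|P_n(z,f(z))|\le2^{-n}(n+1)\log(1+|z|)-1 .$$
Thus $v=-\infty$ on $\Gamma_f$.
\end{proof}

\section{A square root with 2-sheeted hull over the complement of a Cantor
type set}\label{S:ex}

\begin{definition}
By a \emph{Cantor type set} we mean a set
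$K=[-1,1]\setminus\bigcup_{j\ge1}I_j$, where the \emph{gaps}
$I_j=(a_j,b_j)$ are non-empty, have pairwise disjoint closures contained in
$(-1,1)$, and have dense union in $[-1,1]$. We write $d_j=b_j-a_j$.
\end{definition}

Such a set is compact, perfect and nowhere dense in $\RR$. It contains $\pm1$
and all $a_j$ and $b_j$, and $\CC\setminus K$ is connected.

\begin{example}\label{ex:K}
Let $J_1=[-1,1]$. For $j=1,2,\ldots$ delete from $J_j$ the concentric open
interval $I_j$ of length $d_j=e^{-10\cdot2^j}$, and call the remaining left
and right pieces $J_{2j}$ and $J_{2j+1}$. There is always room, because
$|J_j|\ge j^{-2}$. Indeed, this holds for $j=1$, and it passes from $j$ to
$2j$ and $2j+1$ since $d_j\le\frac12j^{-2}$. Each piece is less than half as
long as its parent, so the gaps are dense and we obtain a Cantor type set.
\end{example}

For a Cantor type set $K$ and $n\ge0$ put
$K_n=[-1,1]\setminus\bigcup_{1\le j\le n}I_j$ and
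$$g_n(z)=\frac{z+1}{z-1}\prod_{j=1}^n\frac{z-b_j}{z-a_j}.$$
Define holomorphic functions on $\CC\setminus K_n$ and on $\CC\setminus K$,
respectively, by
\begin{equation}\label{e:f}
f_n(z)=\exp\Big(\frac12\int_{K_n}\frac{dt}{z-t}\Big),\qquad
f(z)=f_K(z)=\exp\Big(\frac12\int_{K}\frac{dt}{z-t}\Big).
\end{equation}
Apply the identity
$\exp\int_\alpha^\beta\frac{dt}{z-t}=\frac{z-\alpha}{z-\beta}$ to each
component $[\alpha,\beta]$ of $K_n$. It shows that $f_n$ is the branch of
$\sqrt{g_n}$ that equals $1$ at infinity. By the next lemma $f=\lim f_n$, so
$f$ is the function $f_K$ of \cite{PW}. It has no zeros, so $\Gamma_f$ and
$\Gamma_{-f}$ are disjoint.

\begin{lemma}\label{l:conv}
On every compact subset of $\CC\setminus K$, both $f_n-f$ and $g_n-f^2$ are
$O\big(\sum_{j>n}d_j\big)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The compact set misses some $K_N$. For $n\ge N$ we have on it
$$f_n(z)=f(z)\exp\Big(\frac12\int_{K_n\setminus K}\frac{dt}{z-t}\Big).$$
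The integrand is bounded independently of $n$, and $K_n\setminus K$ has
length $\sum_{j>n}d_j$.
\end{proof}

The following lemma is not needed for the theorem. It confirms that the
second sheet cannot be reached by analytic continuation.

\begin{lemma}
For the set $K$ of Example \ref{ex:K}, the function $f$ is unbounded near
every point of $K$. Hence $\CC\setminus K$ is its domain of existence.
\end{lemma}

\begin{proof}
The gaps inside $J_i$ have total length at most
$\sum_{k\ge i}d_k\le\frac12i^{-2}$, so $|K\cap J_i|\ge\frac12|J_i|$. The
point $a_j$ is the right endpoint of arbitrarily short intervals $J_i$, and
for each of them $\int_{K\cap J_i}dt/(a_j-t)\ge\frac12$. Therefore
$\int_{K\cap[-1,a_j]}dt/(a_j-t)=\infty$. By \eqref{e:f} and monotone
convergence, $f(x)\to\infty$ as $x\downarrow a_j$, since $K\cap[b_j,1]$ makes
a bounded contribution to the integral. The points $a_j$ are dense in $K$.
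\end{proof}

We come to the theorem of Poletsky and Wiegerinck.

\begin{theorem}
Let $K$ be a Cantor type set with $d_j\le e^{-10\cdot2^j}$ for all $j$, for
instance the set of Example \ref{ex:K}. Then $f=f_K$ satisfies
$$(\Gamma_f)^*_{\CC^2}\cap\big((\CC\setminus K)\times\CC\big)
=\Gamma_f\cup\Gamma_{-f}.$$
\end{theorem}

\begin{proof}
Since $\sum_{j>n}d_j=O(e^{-20\cdot2^n})$, Lemma \ref{l:conv} and Proposition
\ref{p:out} give the inclusion $\subset$. It remains to show that the hull
contains $\Gamma_{-f}$. We apply Proposition \ref{p:in}, with the disks
$\Delta_j$ centered at the left endpoints $a_j$ of the gaps.

Let $\sigma(z)=i\sqrt{(1+z)/(1-z)}$, with the principal root. This function
is holomorphic on $B$, where $|\sigma|<3$ and $\sigma^2=g_0$. For non-real
$z\in B$ we have $\Re f_0(z)>0$, while $\Re\sigma(z)$ has the sign of
$-\Im z$. So $\sigma=f_0$ in the lower half of $B$ and $\sigma=-f_0$ in the
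upper half. With $\ell_j(z)=\frac12\int_{I_j}dt/(z-t)$, formula \eqref{e:f}
now gives, for $z\in B$,
\begin{equation}\label{e:sign}
\sigma(z)\exp\Big(-\sum_{j=1}^\infty\ell_j(z)\Big)=
\begin{cases}\phantom{-}f(z)&\text{if }\Im z<0,\\
-f(z)&\text{if }\Im z>0.\end{cases}
\end{equation}
If $z\notin\Delta_j$ and $t\in I_j$, then $|z-t|\ge r_j-d_j\ge r_j/2$. Thus
$\ell_j$ is holomorphic outside $\Delta_j$, and there
$$|\ell_j|\le d_j/r_j\le e^{-2^j}\le2^{-j}.$$

Fix $z_0\in U$ and freeze the tail of the series at $z_0$:
$$F_n(z)=\sigma(z)\exp\Big(-\sum_{j\le n}\ell_j(z)
-\sum_{j>n}\ell_j(z_0)\Big).$$
Then $F_n$ is holomorphic on $\Omega_n$ and $|F_n|\le3e$ there. By
\eqref{e:sign}, $F_n(z_0)=-f(z_0)$, and $F_n\to f$ pointwise in the lower
half of $B$. Proposition \ref{p:in} shows that
$(z_0,-f(z_0))\in(\Gamma_f)^*_{\CC^2}$.

Consequently, if $u\in\psh(\CC^2)$ equals $-\infty$ on $\Gamma_f$, then the
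subharmonic function $z\mapsto u(z,-f(z))$ equals $-\infty$ on the non-empty
open set $U$. Hence it equals $-\infty$ on the whole domain $\CC\setminus K$,
and $\Gamma_{-f}\subset(\Gamma_f)^*_{\CC^2}$.
\end{proof}

\end{document}
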